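\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle_{\rho}}

\begin{document}

\title[Gaussian complex zeros: a short proof of the forbidden region]{Gaussian complex zeros and the forbidden region:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let
\[
F(z)=\sum_{k\ge0}\xi_k\frac{z^k}{\sqrt{k!}}
\]
be the Gaussian Entire Function. Ghosh and Nishry proved that if $F$ is conditioned not to vanish in a disk of large radius $r$, then its rescaled zeros approach an explicit measure, which gives no mass to an annulus around the hole.

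We give a short elementary proof of their theorem, and reduce its error term from $O(r\log^2r)$ to $O(r\sqrt{\log r})$. The proof estimates the conditional expectation of $\log|F|$ directly, from above by convexity and from below by a Vandermonde determinant. It needs no truncation of the series, no joint density of zeros and no energy minimization.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of the Gaussian Entire Function (GEF)
\[
F(z)=\sum_{k=0}^{\infty}\xi_k\frac{z^k}{\sqrt{k!}},\qquad \xi_k\ \text{independent standard complex Gaussians},
\]
form a translation invariant point process whose points repel one another (see \cite{HKPV}). Large empty regions are therefore very rare. Let $H=H_r$ be the \emph{hole event}, on which $F$ has no zeros in $\{|z|<r\}$. Sodin and Tsirelson \cite{ST} showed that $-\log\P[H]$ has order $r^4$, and Nishry \cite{N1} found the constant $e^2/4$.

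What the zeros do on this event was determined by Ghosh and Nishry \cite{GN}, in answer to a question of Nazarov and Sodin. The zeros gather on the boundary of the hole, and they nearly abandon the annulus $\{r<|z|<\sqrt e\,r\}$. No such \emph{forbidden region} occurs for the Ginibre ensemble \cite{JLM}. Later work treats non-circular holes \cite{NW}, compact Riemann surfaces \cite{DGW} and power-exponential weights \cite{Du}. To our knowledge, all existing proofs for the GEF approximate it by a polynomial, estimate the joint density of the zeros of that polynomial, and solve a constrained minimization problem for the functional of Zeitouni and Zelditch \cite{ZZ}. The purpose of this paper is to dispense with these three steps.

For a test function $\varphi$, define the \emph{linear statistic} and the limiting measure
\[
n_F(\varphi;r)=\sum_{F(z)=0}\varphi\Bigl(\frac zr\Bigr),\qquad
\dd\mu_0=e\,\dd m_{\mathbb T}+\mathbf 1_{\{|z|\ge\sqrt e\}}\frac{\dd m}{\pi}.
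\]
Here $m$ is area measure and $m_{\mathbb T}$ is the uniform probability measure on the unit circle. We write $\E_A$ and $\P_A$ for expectation and probability conditioned on an event $A$. The main theorem of \cite{GN} is the following statement, with error $O(r\log^2r)$.

\begin{thm}\label{thm:main}
Let $R\ge2$, and let $\varphi\in C^2_c(\C)$ be supported in $\{|z|\le R\}$. For all sufficiently large $r$,
\[
\Bigl|\E_{H}\bigl[n_F(\varphi;r)\bigr]-r^2\int_\C\varphi\,\dd\mu_0\Bigr|\le C\,\|\Delta\varphi\|_\infty\, r\sqrt{\log r},
\]
where $C$ depends only on $R$.
\end{thm}

The whole proof is in Sections \ref{sec:prelim} and \ref{sec:means}. With small additions, it also gives concentration, and hence the limit law of \cite{GN}.

\begin{thm}\label{thm:dev}
Let $\varphi$ be as above, with $\|\Delta\varphi\|_\infty\le1$. For large $r$ and all $\lambda>0$,
\[
\P_H\Bigl[\Bigl|n_F(\varphi;r)-r^2\int_\C\varphi\,\dd\mu_0\Bigr|\ge\lambda\Bigr]\le\exp\bigl(-c\min(\lambda^2,r^4)+Cr^2\log r\bigr),
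\]
where $c,C>0$ depend only on $R$.
\end{thm}

\begin{cor}\label{cor:conv}
Under $\P_H$, the measure $r^{-2}\sum_{F(z)=0}\delta_{z/r}$ converges to $\mu_0$ in distribution, for the vague topology, as $r\to\infty$.
\end{cor}

We can also count the zeros that remain in the forbidden region.

\begin{thm}\label{thm:gap}
For $0<\eps<1$, let $Z_\eps$ be the number of zeros of $F$ with $(1+\eps)r\le|z|\le(1-\eps)\sqrt e\,r$. There are absolute constants $c,C>0$ such that, for large $r$ and $0<\lambda\le r^2$,
\[
\P_H[Z_\eps\ge\lambda]\le\exp\bigl(-c\,\eps\lambda^2+Cr^2\log r\bigr).
\]
\end{thm}

\begin{rem}
Taking $\lambda=r^\gamma$ gives \cite[Theorem 2]{GN} when $\eps r^{2\gamma}\ge C'r^2\log r$. That theorem is stated for $\eps r^{2\gamma}>r^2$, but its derivation uses $\eps r^{2\gamma}\ge C'r^2\log^2r$.
\end{rem}

Ghosh and Nishry also condition on a deficit or an excess of zeros in the disk. Section \ref{sec:general} covers this case as well.

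Our tools come from earlier work on hole probabilities. Bounding $\E_A\log|F|$ in terms of $\P[A]$, for an arbitrary event $A$, is the device behind Sodin's Offord-type estimate \cite{So}. The event in Lemma \ref{lem:hole} is that of \cite{ST,N1}. Nishry \cite{N1,N2} bounded $\P[H]$ from above using the values of $F$ at many points of a circle and a Vandermonde determinant, and in \cite{N2} he averaged over the points. Joint negative moments of order close to $2$ were used for the same purpose by Buckley, Nishry, Peled and Sodin \cite{BNPS}, and Lemma \ref{lem:lower} is a variant of their estimate. What we add is to place the points on several circles and to read the resulting inequality in the opposite direction: a lower bound for $\P[H]$ gives a lower bound for $\E_H\log|F|$.

\subsection*{Notation and general remarks}
We fix $R\ge2$ and assume that $r$ is large in terms of $R$. Positive constants $c,C$ may depend on $R$ and may change at each occurrence. Test functions are real. We work with
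\[
f(z)=F(rz)=\sum_{k\ge0}\xi_kb_kz^k,\qquad b_k=\frac{r^k}{\sqrt{k!}},
\]
and $n_f(t)$ is the number of zeros of $f$ in $\{|z|\le t\}$. The mean of a function $g$ over the circle $\{|z|=\rho\}$ is $\av g$. For an event $A$ of positive probability, put
\[
U_A(z)=\E_A\log|f(z)|,\qquad M_A(\rho)=\av{U_A},\qquad L(A)=\log\frac1{\P[A]}.
\]

\section{Idea of the proof}

The conditional mean of the zero counting measure of $f$ is $\frac1{2\pi}\Delta U_H$, and $\mu_0=\frac1{2\pi}\Delta u(|z|)$, where
\begin{equation}\label{eq:u}
u(\rho)=\begin{cases}0,&0\le\rho\le1,\\ e\log\rho,&1\le\rho\le\sqrt e,\\ \rho^2/2,&\rho\ge\sqrt e.\end{cases}
\end{equation}
Since $U_H$ is radial, we only have to compare two functions of one variable, $M_H$ and $r^2u$.

\subsection{The upper bound}
Conditioning on an event of probability $e^{-Cr^4}$ enlarges a Gaussian variable by at most a power of $r$. Hence $M_H(\rho)\le r^2\rho^2/2+O(\log r)$. The hole forces $M_H(1)=M_H(0)$, and $M_H$ is convex in $\log\rho$. Up to $O(\log r)$, the largest function with these properties is $r^2u$. The forbidden annulus is the range in which $u$ is linear in $\log\rho$.

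\subsection{The lower bound}
Many values of $f$ cannot be small at once. We show that for $N$ of order $r^2$ and any radii $\rho_k$,
\[
\sum_{k<N}M_H(\rho_k)\ge\sum_{k<N}\log(b_k\rho_k^k)-\tfrac12L(H)-O(r^2\log r).
\]
For one choice of the radii, the upper bound shows that this is an equality up to $O(r^2\log r)$. Now change $J$ suitable radii to a common value $\rho$, which costs $O(J^2)$. The total slack is shared by $J$ equal terms $M_H(\rho)$, so each of them is at least $r^2u(\rho)-O(J+J^{-1}r^2\log r)$. We take $J\approx r\sqrt{\log r}$.

\section{Preliminaries}\label{sec:prelim}

Let $\beta(x)=\frac x2\log\frac ex$, with $\beta(0)=0$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
0\le r^2\beta(k/r^2)-\log b_k\le C\log(k+2),\qquad k\ge0.
\end{equation}

\subsection{Logarithmic potential and linear statistics}
For each $z$, the variable $e^{-r^2|z|^2/2}f(z)$ is a standard complex Gaussian. So $\E_A\bigl|\log|f(z)|\bigr|$ is locally bounded in $z$, which justifies our uses of Fubini's theorem.

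The zero counting measure of $f$ is $\frac1{2\pi}\Delta\log|f|$. The function $u$ is continuous and $\rho u'(\rho)=\mu_0(\{|z|\le\rho\})$ for $\rho\ne1$, so $\frac1{2\pi}\Delta u(|z|)=\mu_0$. Therefore
\begin{equation}\label{eq:green}
\E_A\bigl[n_F(\varphi;r)\bigr]-r^2\int_\C\varphi\,\dd\mu_0=\frac1{2\pi}\int_\C\bigl(U_A(z)-r^2u(|z|)\bigr)\Delta\varphi(z)\,\dd m(z).
\end{equation}
By Jensen's formula,
\begin{equation}\label{eq:jensen}
M_A(\rho_2)-M_A(\rho_1)=\int_{\rho_1}^{\rho_2}\E_A[n_f(t)]\,\frac{\dd t}t,\qquad0\le\rho_1<\rho_2.
\end{equation}
In particular, $M_A$ is non-decreasing and is a convex function of $\log\rho$.

\subsection{Estimates for the GEF on a rare event}
In the next two lemmas, $A$ is any event of positive probability.

\begin{lem}\label{lem:upper}
For every $z\in\C$, we have $U_A(z)\le\frac12r^2|z|^2+\frac12\log\bigl(2L(A)+2\bigr)$.
\end{lem}

\begin{proof}
Let $X=e^{-r^2|z|^2/2}f(z)$, so that $\E e^{|X|^2/2}=2$. By Jensen's inequality,
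\[
\exp\bigl(\tfrac12\E_A|X|^2\bigr)\le\E_Ae^{|X|^2/2}\le2/\P[A].
\]
Thus $\E_A|X|^2\le2L(A)+2$. Finally, $\E_A\log|X|\le\frac12\log\E_A|X|^2$.
\end{proof}

\begin{lem}\label{lem:lower}
For distinct points $z_0,\dots,z_{N-1}\in\C$ and $0<\delta\le1$,
\[
\sum_{k<N}U_A(z_k)\ge\sum_{k<N}\log b_k+\sum_{j<k<N}\log|z_k-z_j|-\frac{1+\delta}2L(A)-N\log\frac2\delta.
\]
\end{lem}

\begin{proof}
Put $s=2/(1+\delta)$. If $\eta$ is a standard complex Gaussian and $\zeta\in\C$, then $\P[|\eta+\zeta|<t]\le t^2$, since the density of $\eta$ is at most $1/\pi$. Hence
\begin{equation}\label{eq:onepoint}
\E|\eta+\zeta|^{-s}\le1+\int_1^\infty x^{-1-\delta}\,\dd x\le\frac2\delta.
\end{equation}
The matrix $V=(b_kz_j^k)_{0\le j,k<N}$ has the Vandermonde determinant
\[
|\det V|=\prod_{k<N}b_k\prod_{j<k<N}|z_k-z_j|.
\]
By Gram--Schmidt, $V=TQ$ with $T$ lower triangular and $Q$ unitary. The coordinates $\eta_0,\dots,\eta_{N-1}$ of $Q(\xi_0,\dots,\xi_{N-1})^{\top}$ are independent standard complex Gaussians, independent of $(\xi_k)_{k\ge N}$. Moreover,
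\[
f(z_j)=T_{jj}\eta_j+Y_j,
\]
where $Y_j$ depends only on $\eta_0,\dots,\eta_{j-1}$ and $(\xi_k)_{k\ge N}$. Integrating out $\eta_{N-1},\dots,\eta_0$, in this order, and using \eqref{eq:onepoint}, we get
\[
\E\prod_{j<N}|f(z_j)|^{-s}\le(2/\delta)^N\prod_{j<N}|T_{jj}|^{-s}=(2/\delta)^N|\det V|^{-s}.
\]
By Jensen's inequality,
\[
\exp\Bigl(-s\sum_{j<N}U_A(z_j)\Bigr)\le\E_A\prod_{j<N}|f(z_j)|^{-s}\le e^{L(A)}(2/\delta)^N|\det V|^{-s}.
\]
Take logarithms and divide by $-s$, noting that $s\ge1$.
\end{proof}

\subsection{Probability of the hole event -- Lower bound}
Put
\[
a_k=\min(b_k,1),\qquad S=\sum_{k\ge0}\log\frac{b_k}{a_k}.
\]

\begin{lem}\label{lem:hole}
We have $L(H)\le2S+Cr^2\log r\le Cr^4$.
\end{lem}

\begin{proof}
Let $K=\lfloor er^2\rfloor$. For $k>K$ we have $b_k\le1$, by \eqref{eq:stirling}, and $b_{k+1}/b_k\le e^{-1/2}$. So $\sum_{k>K}b_k\le3$. Consider the independent events
\[
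|\xi_0|>7,\qquad|\xi_k|b_k\le\frac{a_k}K\quad(1\le k\le K),\qquad\sum_{k>K}|\xi_k|b_k\le6.
\]
Together they give $|\xi_0|>\sum_{k\ge1}|\xi_k|b_k$, and hence imply $H$. The last one has probability at least $\frac12$, by Markov's inequality. Since $\P[|\xi_k|\le t]\ge t^2/2$ for $t\le1$,
\[
\P[H]\ge\frac{e^{-49}}2\prod_{k=1}^K\frac{a_k^2}{2K^2b_k^2}\ge\exp\bigl(-2S-Cr^2\log r\bigr).
\]
Finally, $b_k^2\le e^{r^2}$ for all $k$, so $S\le Kr^2/2$.
\end{proof}

\section{Circular means on the hole event}\label{sec:means}

Throughout this section, $A\subset H$ is an event with
\begin{equation}\label{eq:tau}
\tau:=\log\frac1{\P_H[A]}\le r^4.
\end{equation}
By Lemma \ref{lem:hole}, $L(A)=L(H)+\tau\le Cr^4$. Theorem \ref{thm:main} needs only the case $A=H$, $\tau=0$.

\subsection{The upper bound}

\begin{lem}\label{lem:convex}
For all $\rho\ge0$, we have $M_A(\rho)\le r^2u(\rho)+C\log r$.
\end{lem}

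\begin{proof}
Lemma \ref{lem:upper} gives this for $\rho=0$ and for $\rho\ge\sqrt e$. By \eqref{eq:jensen}, $M_A$ is constant on $[0,1]$, so the bound holds there. On $[1,\sqrt e]$, the function $M_A-r^2u$ is convex in $\log\rho$, so it is largest at an endpoint.
\end{proof}

\subsection{The lower bound}
Let $N=\lfloor2R^2r^2\rfloor+1$, and put
\[
\beta_0=\min(\beta,0),\qquad\ell_k(\rho)=r^2\beta_0(k/r^2)+k\log\rho.
\]
By \eqref{eq:stirling}, for $k<N$,
\begin{equation}\label{eq:ell}
\log a_k+k\log\rho=\ell_k(\rho)+O(\log r).
\end{equation}
Since $\beta_0$ vanishes on $[0,e]$ and equals $\beta$ on $[e,\infty)$, the identity
\begin{equation}\label{eq:touch}
u(\rho)=\beta_0(x)+x\log\rho
\end{equation}
holds in each of the following four cases:
\[
x=0,\ 0<\rho\le1;\qquad0\le x\le e,\ \rho=1;\qquad x=e,\ 1\le\rho\le\sqrt e;\qquad x=\rho^2\ge e.
\]

\begin{prop}\label{prop:key}
For $0<\rho\le R$ and any set $W\subset\{0,\dots,N-1\}$,
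\[
\sum_{k\in W}\bigl(\ell_k(\rho)-M_A(\rho)\bigr)\le\tfrac12L(A)-S+Cr^2\log r\le\tfrac12\tau+Cr^2\log r.
\]
\end{prop}

\begin{proof}
For $k<N$, put
\[
\rho_k=\begin{cases}\rho,&k\in W,\\ 1,&k\notin W,\ k\le er^2,\\ \sqrt k/r,&k\notin W,\ k>er^2.\end{cases}
\]
Let the points $z_k$ be independent, with $z_k$ uniform on $\{|z|=\rho_k\}$. They are almost surely distinct, and the mean of $\log|z_k-z_j|$ is $\log\max(\rho_j,\rho_k)\ge\log\rho_k$. Averaging Lemma \ref{lem:lower} over these points, with $\delta=r^{-2}$, we obtain
\[
\sum_{k<N}M_A(\rho_k)\ge\sum_{k<N}\bigl(\log b_k+k\log\rho_k\bigr)-\tfrac12L(A)-Cr^2\log r.
\]
Since $\sum_{k<N}\log b_k=S+\sum_{k<N}\log a_k$, this and \eqref{eq:ell} give
\[
\sum_{k<N}\bigl(\ell_k(\rho_k)-M_A(\rho_k)\bigr)\le\tfrac12L(A)-S+Cr^2\log r.
\]
For $k\notin W$ we have $\ell_k(\rho_k)=r^2u(\rho_k)$, by \eqref{eq:touch}. By Lemma \ref{lem:convex}, each such term is at least $-C\log r$. Dropping these terms proves the first inequality. The second is Lemma \ref{lem:hole}.
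\end{proof}

Now let
\[
J=\bigl\lfloor\sqrt{\tau+r^2\log r}\bigr\rfloor\le2r^2.
\]
Given $0<\rho\le R$, choose $x\in[0,R^2]$ satisfying \eqref{eq:touch}. Let $W$ consist of the $J$ integers in $(xr^2,xr^2+J]$, all of which are less than $N$. The slope of $\beta_0$ is at least $-C$ on $[0,2R^2]$. So for $k\in W$,
\[
\ell_k(\rho)\ge r^2u(\rho)-J\Bigl(C+\log^+\frac1\rho\Bigr)\ge r^2u(\rho)-\frac{CJ}\rho.
\]
The right-hand side in Proposition \ref{prop:key} is at most $CJ^2$. Dividing by $J$, we conclude that
\begin{equation}\label{eq:lowerM}
M_A(\rho)\ge r^2u(\rho)-\frac{CJ}\rho,\qquad0<\rho\le R.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Rotations of the plane preserve both the law of $f$ and the event $H$, so $U_H(z)=M_H(|z|)$. By Lemma \ref{lem:convex} and \eqref{eq:lowerM}, with $A=H$,
\[
\bigl|U_H(z)-r^2u(|z|)\bigr|\le\frac{Cr\sqrt{\log r}}{|z|},\qquad0<|z|\le R.
\]
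Since $1/|z|$ is integrable over this disk, the theorem follows from \eqref{eq:green}.\qed

\section{The conditional distribution of the zeros}\label{sec:dist}

\subsection{Deviations of linear statistics -- Proof of Theorem \ref{thm:dev}}
Let $A\subset H$ satisfy \eqref{eq:tau}, and put $w(z)=U_A(z)-r^2u(|z|)$. This function need not be radial. Fix $0<\rho\le R$ and a measurable function $h$ on $\{|z|=\rho\}$ with $0\le h\le2$ and $\av h=1$.

Repeat the proof of Proposition \ref{prop:key}, giving the points $z_k$, $k\in W$, the density $h$ with respect to the uniform distribution. The mean of $\log|z_k-z_j|$ is unchanged if at least one of the two points is still uniform. If $j,k\in W$, this mean is at least
\[
\log\rho-\frac1\pi\int_0^{2\pi}\log^+\frac1{|1-e^{i\theta}|}\,\dd\theta\ge\log\rho-C.
\]
So the proposition holds with $\av{hU_A}$ in place of $M_A(\rho)$, and with an extra error $C(\#W)^2$. For $\#W=J$ this error is $CJ^2$, and \eqref{eq:lowerM} becomes
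\[
\av{hw}\ge-CJ/\rho.
\]
Take $h=1+g-\av g$, where $g=\mathbf 1_{\{w<0\}}$. Writing $w^-=\max(-w,0)$, we have $\av{hw}=(1-\av g)\av w-\av{w^-}$. Lemma \ref{lem:convex} gives $\av w\le C\log r$. Hence
\[
\av{|w|}=\av w+2\av{w^-}\le CJ/\rho.
\]
By \eqref{eq:green},
\begin{equation}\label{eq:anyA}
\Bigl|\E_A\bigl[n_F(\varphi;r)\bigr]-r^2\int_\C\varphi\,\dd\mu_0\Bigr|\le C\sqrt{\tau+r^2\log r}.
\end{equation}

Now fix a sign, and let $A=H\cap\{\pm(n_F(\varphi;r)-r^2\int\varphi\,\dd\mu_0)\ge\lambda\}$. Either $\P_H[A]<e^{-r^4}$, or \eqref{eq:anyA} applies and gives $\tau\ge c\lambda^2-r^2\log r$. Adding the bounds for the two signs proves the theorem.\qed

\subsection{Convergence of the counting measure -- Proof of Corollary \ref{cor:conv}}
By Theorem \ref{thm:dev}, $r^{-2}n_F(\varphi;r)\to\int\varphi\,\dd\mu_0$ in $\P_H$-probability for each $\varphi\in C_c^2(\C)$. Any $\phi\in C_c(\C)$ lies between two such functions whose $\mu_0$-integrals are arbitrarily close. So the convergence holds for $\phi$ too, which is the assertion.\qed

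\subsection{Zeros in the forbidden region -- Proof of Theorem \ref{thm:gap}}
Take $R=2$. We may assume $\lambda\ge r$, since otherwise the bound is trivial. Put
\[
\rho_-=1+\eps,\qquad\rho_+=(1-\eps)\sqrt e,\qquad k_\pm=er^2\pm\lambda/2.
\]
If $Z_\eps\ge\lambda$, then $f$ has at most $k_-$ zeros in $\{|z|<\rho_-\}$, or at least $k_+$ zeros in $\{|z|\le\rho_+\}$. Let $A$ be the intersection of $H$ with one of these two events. We may assume \eqref{eq:tau}, because $\eps\lambda^2\le r^4$.

In the first case, \eqref{eq:jensen} and Lemma \ref{lem:convex} give $M_A(\rho_-)\le k_-\log\rho_-+C\log r$. Since $\log\rho_-\ge\eps/2$,
\[
\ell_k(\rho_-)-M_A(\rho_-)\ge\tfrac\eps2(k-k_-)-C\log r,\qquad k_-\le k\le er^2.
\]

In the second case, put $\sigma=\sqrt{k_+}/r>\sqrt e$, and extend the definition of $\ell_k$ to real $k$. The same two results give
\[
M_A(\rho_+)\le M_A(\sigma)-k_+\log(\sigma/\rho_+)\le\ell_{k_+}(\rho_+)+C\log r.
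\]
For $k>er^2$, we have $\partial_k\ell_k(\rho_+)=\log\rho_+-\frac12\log(k/r^2)\le-\eps$. Thus
\[
\ell_k(\rho_+)-M_A(\rho_+)\ge\eps(k_+-k)-C\log r,\qquad er^2\le k\le k_+.
\]

In either case, apply Proposition \ref{prop:key} to the integers in the indicated range. This gives $\tau\ge c\,\eps\lambda^2-Cr^2\log r$, as required.\qed

\section{Large fluctuations in the number of zeros}\label{sec:general}

Fix $p>0$, $p\ne1$. Constants may now depend on $p$. Let $k_0$ be an integer with $|k_0-pr^2|<1$. In this section, $H$ denotes one of the events
\[
\{n_f(1)=k_0\},\qquad\{n_f(1)\le k_0\}\ \ (\text{if }p<1),\qquad\{n_f(1)\ge k_0\}\ \ (\text{if }p>1).
\]
The set $\{x\ge0:\beta(x)>\beta(p)\}$ is an interval with endpoints $p_-<1<p_+$. One of them is $p$, and $p_-=0$ if $p\ge e$. Put
\[
\dd\mu_p=(p_+-p_-)\,\dd m_{\mathbb T}+\mathbf 1_{\{|z|^2\notin(p_-,p_+)\}}\frac{\dd m}\pi.
\]
This measure and the constant below were found in \cite{GN}, where the errors are $O(r\log^2r)$ for the mean and $O(r^2\log^2r)$ for $\log\P[H]$.

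\begin{thm}
Theorems \ref{thm:main} and \ref{thm:dev} and Corollary \ref{cor:conv} hold for this event $H$, with $\mu_p$ in place of $\mu_0$. Moreover,
\[
\log\P[H]=-r^4\int_{p_-}^{p_+}x\log x\,\dd x+O(r^2\log r).
\]
\end{thm}

\begin{proof}
We may assume $R^2\ge ep_+$. Replace $a_k$ by $\min(b_k,b_{k_0})$, also in the definition of $S$. Replace $\beta_0$ by $\beta_p=\min(\beta,\beta(p))$, and $u$ by
\[
u_p(\rho)=\begin{cases}\beta(p)+p_-\log\rho,&\sqrt{p_-}\le\rho\le1,\\ \beta(p)+p_+\log\rho,&1\le\rho\le\sqrt{p_+},\\ \rho^2/2,&\text{otherwise},\end{cases}
\]
with the convention $0\log0=0$. Then $\frac1{2\pi}\Delta u_p(|z|)=\mu_p$, and \eqref{eq:ell} still holds. Three points need checking.

\emph{Lemma \ref{lem:hole}.} Take $K=\lfloor ep_+r^2\rfloor$. For $k>K$ we have $b_k\le b_{k_0}$, by \eqref{eq:stirling}, and $b_{k+1}/b_k\le e^{-1/2}$. Use the events
\[
|\xi_{k_0}|>7,\qquad|\xi_k|b_k\le\frac{a_k}K\quad(0\le k\le K,\ k\ne k_0),\qquad\sum_{k>K}|\xi_k|b_k\le6b_{k_0}.
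\]
By Rouch\'e's theorem, together they imply $n_f(1)=k_0$. Their probability is estimated as before, and $S\le(K+1)(r^2/2+|\log b_{k_0}|)\le Cr^4$.

\emph{Lemma \ref{lem:convex}.} Apply \eqref{eq:jensen} between the radii $1$ and $\sqrt p$, as in \cite[Section 5.2]{GN}. In this range, on $H$, we have $n_f\le k_0$ if $p<1$ and $n_f\ge k_0$ if $p>1$. In both cases, Lemma \ref{lem:upper} gives
\[
M_A(1)\le M_A(\sqrt p)-k_0\log\sqrt p\le r^2\beta(p)+C\log r.
\]
So $M_A\le r^2u_p+C\log r$ at $\rho=1$, and also wherever $u_p(\rho)=\rho^2/2$. Convexity extends this to $[1,\sqrt{p_+}]$, and to $[\sqrt{p_-},1]$ if $p_->0$. If $p_-=0$, use the monotonicity of $M_A$ on $[0,1]$.

\emph{The identity \eqref{eq:touch}.} It now holds when $\rho=1$ and $p_-\le x\le p_+$, when $x=p_\pm$ and $\rho$ lies between $1$ and $\sqrt{p_\pm}$, and when $x=\rho^2\notin[p_-,p_+]$. Accordingly, for $k\notin W$ take $\rho_k=1$ if $p_-\le k/r^2\le p_+$, and $\rho_k=\sqrt k/r$ otherwise. This may give $z_0=0$, which is harmless.

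The remaining steps in the proofs of the two theorems and the corollary are unchanged. Finally, Proposition \ref{prop:key} with $A=H$ and $W=\emptyset$, together with Lemma \ref{lem:hole}, gives $L(H)=2S+O(r^2\log r)$. By \eqref{eq:stirling} and comparison of the sum with an integral,
\[
2S=2r^4\int_{p_-}^{p_+}\bigl(\beta(x)-\beta(p)\bigr)\,\dd x+O(r^2\log r).
\]
Since $2\beta'(x)=-\log x$, integration by parts completes the proof.
\end{proof}

\section{Discussion}

\subsection{Relation to the energy functional}
Let $\nu$ be a compactly supported probability measure of finite logarithmic energy. If the points in Lemma \ref{lem:lower} are drawn independently from $\nu$, the Vandermonde term has mean $\binom N2\iint\log|z-\zeta|\,\dd\nu(z)\,\dd\nu(\zeta)$. In \cite{ZZ,GN} the same energy enters through the random zeros. Here it enters through test points that we are free to choose, which is why the zeros never have to be located or approximated.

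\subsection{What the method does not give}
The deviation bound \cite[Theorem 3]{GN} has the exponent $-c\lambda^2/\|\nabla\varphi\|_{L^2}^2$ with an absolute constant $c$. Theorem \ref{thm:dev} has the same order in $\lambda$ and a smaller error term, but it depends on $\varphi$ through $R$ and $\|\Delta\varphi\|_\infty$. We have not recovered the dependence on the Dirichlet integral, which is not needed for Theorems \ref{thm:main} and \ref{thm:gap}. Our argument also uses the circular shape of the hole, and does not replace the analysis of general holes in \cite{NW}.

\begin{thebibliography}{BNPS18}

\bibitem[BNPS18]{BNPS} J.~Buckley, A.~Nishry, R.~Peled and M.~Sodin, \emph{Hole probability for zeroes of Gaussian Taylor series with finite radii of convergence}, Probab. Theory Related Fields \textbf{171} (2018), 377--430.

\bibitem[DGW24]{DGW} T.-C.~Dinh, S.~Ghosh and H.~Wu, \emph{Hole event for random holomorphic sections on compact Riemann surfaces}, arXiv:2402.11672.

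\bibitem[Du26]{Du} Y.-H.~Du, \emph{Hole phenomenon of Gaussian analytic functions with power-exponential weights}, arXiv:2602.24193.

\bibitem[GN19]{GN} S.~Ghosh and A.~Nishry, \emph{Gaussian complex zeros on the hole event: the emergence of a forbidden region}, Comm. Pure Appl. Math. \textbf{72} (2019), 3--62. Numbering follows arXiv:1609.00084.

\bibitem[HKPV09]{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag, \emph{Zeros of Gaussian analytic functions and determinantal point processes}, University Lecture Series 51, Amer. Math. Soc., 2009.

\bibitem[JLM93]{JLM} B.~Jancovici, J.~L.~Lebowitz and G.~Manificat, \emph{Large charge fluctuations in classical Coulomb systems}, J. Statist. Phys. \textbf{72} (1993), 773--787.

\bibitem[Nis10]{N1} A.~Nishry, \emph{Asymptotics of the hole probability for zeros of random entire functions}, Int. Math. Res. Not. (2010), 2925--2946.

\bibitem[Nis12]{N2} A.~Nishry, \emph{Hole probability for entire functions represented by Gaussian Taylor series}, J. Anal. Math. \textbf{118} (2012), 493--507.

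\bibitem[NW24]{NW} A.~Nishry and A.~Wennman, \emph{The forbidden region for random zeros: appearance of quadrature domains}, Comm. Pure Appl. Math. \textbf{77} (2024), 1766--1849.

\bibitem[Sod00]{So} M.~Sodin, \emph{Zeros of Gaussian analytic functions}, Math. Res. Lett. \textbf{7} (2000), 371--381.

\bibitem[ST05]{ST} M.~Sodin and B.~Tsirelson, \emph{Random complex zeroes. III. Decay of the hole probability}, Israel J. Math. \textbf{147} (2005), 371--379.

\bibitem[ZZ10]{ZZ} O.~Zeitouni and S.~Zelditch, \emph{Large deviations of empirical measures of zeros of random polynomials}, Int. Math. Res. Not. (2010), 3935--3992.

\end{thebibliography}

\end{document}
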